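\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qb}[2]{\binom{#1}{#2}_{\!q}}
\DeclareMathOperator{\crn}{cor}
\DeclareMathOperator{\Av}{Av}

\title[Inhomogeneous Hall--Littlewood functions and $q$-TASEP]{Inhomogeneous Hall--Littlewood functions: a Kerov-type theorem and the Martin boundary of $q$-TASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For $0\le q<1$ we classify the specializations of the ring of symmetric functions that are nonnegative on the inhomogeneous Hall--Littlewood functions, the basis dual to the inhomogeneous $q$-Whittaker polynomials. This answers a question of Gunna and Yeliussizov. Besides two sequences of Thoma type, the parameters include an arbitrary finite measure on $[0,1]$. The classification implies the Hall--Littlewood case of Kerov's conjecture for these $q$. We then prove that these specializations form the minimal space-time Martin boundary of $q$-TASEP with step initial condition.
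\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and context}
Given a basis of the ring $\Lambda$ of symmetric functions, which homomorphisms $\Lambda\to\RR$ are nonnegative on it? For Schur functions the answer is the Edrei--Thoma theorem \cite{ASW,Ed,Th}. For Macdonald functions it was conjectured by Kerov and proved by Matveev \cite{Mat}. In both cases the parameters are two summable sequences and one number.

Yeliussizov \cite{Ye} posed this problem for the inhomogeneous bases of $K$-theory and solved it for stable Grothendieck polynomials. Marberg \cite{Mar} studied their shifted analogues. Gunna and Yeliussizov \cite{GY} treated, under a summability hypothesis, the inhomogeneous $q$-Whittaker polynomials $\ff_\lambda$ of \cite{BK,GWZ}. The classifications in \cite{Ye,GY} proceed by reduction to the homogeneous case.

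The dual bases were left open. For dual Grothendieck polynomials, a list of positive specializations was proposed in \cite{Ye} and conjectured to be complete. For the inhomogeneous Hall--Littlewood functions $j_\lambda$, which are dual to the $\ff_\lambda$, the problem is posed in \cite[Section~6.2]{GY}, where completeness is singled out as the hard part.

The problem also has a probabilistic side. Gorin and Korotkikh \cite{GK} used dual Grothendieck polynomials to construct coherent systems for a discrete-time TASEP. They proved that some of these are extreme and asked whether there are extreme systems outside their list. For general $q$ and continuous time, the corresponding process is the $q$-TASEP of Borodin and Corwin \cite{BC1}.

\subsection{Summary of main results}
We fix $0\le q<1$ and prove two theorems.

\medskip
{\bf Positive specializations.} We find all specializations that are nonnegative on the $j_\lambda$. The answer has a feature with no homogeneous counterpart: the Plancherel parameter is replaced by a measure.

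\medskip
{\bf Martin boundary.} We show that every normalized nonnegative space-time harmonic function of $q$-TASEP is a unique mixture of these specializations.

\subsection{Inhomogeneous Hall--Littlewood functions}
Let
\[
E(x)=\sum_{n\ge0}e_nx^n,\qquad Q(u)=\frac{E(-qu)}{E(-u)}=\sum_{n\ge0}Q_{(n)}u^n,\qquad d_\lambda=\prod_{r\ge1}(q;q)_{\lambda_r-\lambda_{r+1}},
\]
where $Q_\lambda$ is the Hall--Littlewood function with parameter $q$. The functions $j_\lambda\in\Lambda$ are characterized by the dual Cauchy identity (\cite{GWZ}, \cite[Proposition~2.20]{GY})
\begin{equation}\label{eq:cauchy}
\prod_{i\ge1}E(x_i)=\sum_\lambda\frac{\ff_\lambda(x_1,x_2,\dots)}{d_\lambda}\,j_{\lambda'}.
\end{equation}
The top homogeneous component of $j_\lambda$ is $Q_\lambda$, so these functions form a basis of $\Lambda$. For example, $j_1=Q_{(1)}$ and $j_2=Q_{(2)}+Q_{(1)}$. At $q=0$, the standard involution of $\Lambda$ sends $j_{\lambda'}$ to the dual Grothendieck polynomial of shape $\lambda$.

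\subsection{Positive specializations}
A \emph{specialization} is a unital algebra homomorphism $\varphi:\Lambda\to\RR$. It is determined by either of the series $E_\varphi(x)=\varphi(E(x))$ and $Q_\varphi(u)=\varphi(Q(u))$. We call it \emph{$j$-positive} if $\varphi(j_\lambda)\ge0$ for all $\lambda$.

\begin{thm}\label{thm:A}
A specialization $\varphi$ is $j$-positive if and only if
\begin{equation}\label{eq:main}
Q_\varphi(u)=\prod_{i\ge1}\frac{1-q\alpha_iu}{1-\alpha_iu}\ \prod_{i\ge1}\frac{1+(1+\beta_i)u}{1+u}\ \exp\left(\int_{[0,1]}\frac{u}{1+au}\,\sigma(da)\right)
\end{equation}
for summable sequences $\alpha_1\ge\alpha_2\ge\dots\ge0$ and $\beta_1\ge\beta_2\ge\dots\ge0$ and a finite nonnegative Borel measure $\sigma$ on $[0,1]$. The triple $(\alpha,\beta,\sigma)$ is unique. Every such $\varphi$ is also nonnegative on all skew functions $j_{\lambda/\mu}$.
\end{thm}

An atom of $\sigma$ at $0$ gives the Plancherel specialization, and Lebesgue measure on $[0,b]$ gives a dual variable $b\le1$. The proof uses neither the Edrei--Thoma theorem nor Matveev's theorem. In fact it yields the Hall--Littlewood case of Kerov's conjecture for $0\le q<1$ (Corollary~\ref{cor:kerov}).

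The proof has two parts. We first split off the parameters $\alpha_i$ and $\beta_i$, adapting the pole removal of \cite{ASW,Mat}. To the remaining specialization $\varphi$ we attach an increasing function $h$ on partitions. Its mean after steps $x_1,x_2,\dots$ of geometric $q$-TASEP is $\prod_i E_\varphi(x_i)$. The process is superexponentially unlikely to overshoot its limit shape away from the axes. Hence $\sum_i\log E_\varphi(x_i)$ is a monotone function of that shape, and so of the particle speed, which is additive in the steps. This gives a positive linear functional, and $\sigma$ is its Riesz measure.

Monotonicity and a law of large numbers were combined in a different way by Bufetov and Gorin \cite{BG} to prove Thoma's theorem. The passage from a monotone additive functional to a measure is in the spirit of \cite{MPST}.

\subsection{Martin boundary of $q$-TASEP}
Let $\YY$ be the set of partitions, and put $\lambda_0=\infty$. In $q$-TASEP, row $r$ of $\lambda\in\YY$ gains a box at rate $1-q^{\lambda_{r-1}-\lambda_r}$. The step initial condition is $\varnothing$. Let $L$ be the generator. A family of functions $H_t:\YY\to[0,\infty)$, $t\ge0$, is \emph{space-time harmonic} if $e^{sL}H_{t+s}=H_t$ for all $s,t\ge0$. It is \emph{normalized} if $H_0(\varnothing)=1$. Let $\Omega$ be the space of $j$-positive specializations, with the topology of pointwise convergence.

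\begin{thm}\label{thm:B}
Each $\varphi\in\Omega$ gives a normalized space-time harmonic function $e^{t(1-\varphi(j_1))}\varphi(j_{\lambda'})$. Every normalized space-time harmonic function has the form
\[
H_t(\lambda)=\int_\Omega e^{t(1-\varphi(j_1))}\,\varphi(j_{\lambda'})\ \mathfrak m(d\varphi)
\]
for a unique probability measure $\mathfrak m$. Thus the minimal space-time Martin boundary of $q$-TASEP is the set of triples $(\alpha,\beta,\sigma)$ of Theorem~\ref{thm:A}.
\end{thm}

In particular, the extreme nonnegative solutions of $Lf=0$, $f(\varnothing)=1$, are indexed by the following analogue of the Thoma simplex:
\[
(1-q)\sum_i\alpha_i+\sum_i\beta_i+\sigma([0,1])=1 .
\]
The Vershik--Kerov ring theorem is the usual route to such statements, but it requires nonnegative structure constants. Here already $j_1^2=j_{(1,1)}+(1-q)j_2-(1-q)j_1$. We combine the ergodic method of \cite{VK} with energy and entropy estimates instead.

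\section{Preliminaries}

\subsection{Notation}
Partitions are ordered by inclusion of diagrams, and $\lambda\cup\mu$ is the union of diagrams. We write $\mu\prec\lambda$ if $\lambda/\mu$ is a horizontal strip, and $\mu\nearrow\lambda$ if it is a single box. The number of removable boxes of $\lambda$ is $\crn(\lambda)\le\min(\ell(\lambda),\sqrt{2|\lambda|})$. The words increasing and decreasing are used in the weak sense.

We set $0^0=1$. The coefficient $\qb mk$ vanishes unless $0\le k\le m$, and $\qb\infty k=1/(q;q)_k$. It increases with $m$, and its nonzero values lie in $[1,1/(q;q)_\infty]$. The letter $C$ denotes constants that may change from line to line.

The \emph{union} of specializations is defined by $E_{\psi\cup\varphi}=E_\psi E_\varphi$. For real $a,b$ we define $\theta_{a,b}$ by
\[
E_{\theta_{a,b}}(x)=\frac{(ax;q)_\infty}{(bx;q)_\infty},\qquad\text{that is,}\qquad Q_{\theta_{a,b}}(u)=\frac{1+bu}{1+au}.
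\]
Evaluation at a single variable $\alpha$ is $\theta_\alpha:=\theta_{-\alpha,-q\alpha}$, with $E_{\theta_\alpha}(x)=1+\alpha x$. To avoid conjugate shapes we write
\[
g_\lambda:=j_{\lambda'},\qquad g_{\lambda/\mu}:=j_{\lambda'/\mu'} .
\]

\subsection{Cauchy identities}
The symmetric functions $\ff_\lambda$ are built by the branching rule from
\begin{equation}\label{eq:F}
\ff_{\lambda/\mu}(x)=\mathbf 1_{\mu\prec\lambda}\,x^{|\lambda/\mu|}\prod_{r\ge1}(x;q)_{\mu_r-\lambda_{r+1}}\qb{\lambda_r-\lambda_{r+1}}{\lambda_r-\mu_r}.
\end{equation}
The lowest component of $\ff_\lambda$ is the $q$-Whittaker function $W_\lambda$. Hence expansions in the $\ff_\lambda$, even infinite ones, are unique. Besides \eqref{eq:cauchy}, we need one case of Korotkikh's Cauchy identity (\cite{Ko}, as stated in \cite[Proposition~2.13]{GY}):
\begin{equation}\label{eq:kor}
\prod_i\frac{(x_i;q)_\infty}{(bx_i;q)_\infty}\cdot\frac{\ff_\mu}{d_\mu}=\sum_\lambda R_b(\lambda,\mu)\frac{\ff_\lambda}{d_\lambda},
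\qquad
R_b(\lambda,\mu)=\prod_{r\ge1}\qb{\lambda_r-\lambda_{r+1}}{\lambda_r-\mu_r}\prod_{s=0}^{\lambda_r-\mu_r-1}(b-q^s).
\end{equation}

Put $T_\psi(\lambda,\mu)=\psi(g_{\lambda/\mu})$. The skew functions are characterized by
\[
(\psi\cup\varphi)(g_\lambda)=\sum_\mu T_\psi(\lambda,\mu)\,\varphi(g_\mu).
\]
By \eqref{eq:cauchy}, $T_\psi$ is the matrix of multiplication by $\prod_iE_\psi(x_i)$ on the family $\ff_\lambda/d_\lambda$. Therefore $T_{\psi\cup\varphi}=T_\psi T_\varphi$ and $T_{\theta_{1,b}}=R_b$.

\subsection{Pieri rules and $q$-TASEP}
For $F\in\Lambda$ define the matrix $\MM_F$ by $Fg_\lambda=\sum_\nu\MM_F(\lambda,\nu)g_\nu$. We identify some of these matrices with the discrete-time $q$-TASEPs of \cite{BC2}.

The \emph{geometric} step with parameter $x\in(0,1)$ is the Markov kernel
\[
P_x(\lambda,\nu)=\prod_{r\ge1}\phi_x(\nu_r-\lambda_r\mid\lambda_{r-1}-\lambda_r),\qquad \phi_x(k\mid m)=x^k(x;q)_{m-k}\qb mk .
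\]
In the \emph{Bernoulli} step $B_y(\lambda,\cdot)$, the rows are visited in the order $1,2,\dots$. Row $r$ gains a box with probability $y$ if $r=1$ or if row $r-1$ has just gained one. Otherwise it gains a box with probability $y(1-q^{\lambda_{r-1}-\lambda_r})$.

\begin{prop}\label{prop:pieri}
As formal power series in $x$ and $u$,
\[
P_x=\MM_{(x;q)_\infty E(x)},\qquad L=\MM_{j_1-1},\qquad B_{u/(1+u)}=\MM_{Q(u)/(1+u)} .
\]
In particular, $\MM_F(\lambda,\nu)=0$ unless $\lambda\subseteq\nu$.
\end{prop}
\begin{proof}
Add a variable $x$ in \eqref{eq:cauchy} and use the branching rule. This gives $E(x)g_\lambda=\sum_\nu(d_\lambda/d_\nu)\ff_{\nu/\lambda}(x)g_\nu$, which by \eqref{eq:F} is the first identity. Its coefficient of $x$ is the second identity divided by $1-q$.

For the third, put $u=-x$ and $y=-x/(1-x)$. We must show that $B_yP_x=P_{qx}$. Directly from the definition of $\phi$,
\begin{align*}
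(1-x)\,\phi_{qx}(k\mid m)&=\phi_x(k\mid m+1)-x\,\phi_x(k-1\mid m)\\
&=(1-xq^m)\,\phi_x(k\mid m)-x(1-q^m)\,\phi_x(k-1\mid m-1).
\end{align*}
Write $(B_yP_x)(\lambda,\nu)$ as a sum over the Bernoulli increments $\epsilon_r\in\{0,1\}$, and sum these out from the bottom row upwards. The sum over $\epsilon_r$ equals $\phi_{qx}(\nu_r-\lambda_r\mid\lambda_{r-1}-\lambda_r)$. This follows from the first line if $r=1$ or $\epsilon_{r-1}=1$, and from the second if $\epsilon_{r-1}=0$.
\end{proof}

\subsection{Eigenfunctions of $q$-TASEP}
Let $\pi_t(\lambda)=e^{tL}(\varnothing,\lambda)$. The \emph{emptying chain} removes a box from row $r$ of $\lambda$ at rate $1-q^{\lambda_r-\lambda_{r+1}}$. Let $u_t(\lambda)$ be the probability that, started at $\lambda$, it reaches $\varnothing$ by time $t$.

\begin{lem}\label{lem:u}
We have $\pi_t(\lambda)=e^{-t}u_t(\lambda)/d_\lambda$. Moreover:
\begin{enumerate}
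\item[(a)] $u_t$ is decreasing on $\YY$;
\item[(b)] $u_t(\lambda)\le C_n\,u_{t+1}(\nu)$ if $\lambda\subseteq\nu$ and $|\nu/\lambda|\le n$;
\item[(c)] $u_t(\lambda)\ge1/2$ if $t\ge C(\lambda_1+\ell(\lambda))$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\nu/\lambda$ is a box in row $r$, then
\begin{equation}\label{eq:rev}
L(\lambda,\nu)\frac{d_\nu}{d_\lambda}=1-q^{\nu_r-\nu_{r+1}}.\qquad\text{Also}\qquad -L(\nu,\nu)=1+\sum_{i\ge1}(1-q^{\nu_i-\nu_{i+1}}).
\end{equation}
So the forward equation for $\pi_t$ becomes the backward equation of the emptying chain for $e^td_\lambda\pi_t(\lambda)$. The system is triangular, and the formula follows.

If $\lambda\subseteq\nu$ and $\lambda_r=\nu_r$, then row $r$ loses a box at least as fast in $\lambda$ as in $\nu$. Hence two emptying chains can be coupled so as to preserve inclusion, which gives (a).

Every removable box is removed at rate at least $1-q$. A state not contained in $\lambda$ has a removable box outside $\lambda$. So the chain started at $\nu$ lies inside $\lambda$ at time $1$ with probability at least $\PP(\mathrm{Poisson}(1-q)\ge n)$. With (a), this gives (b).

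For (c), put $n=\lambda_1+\ell(\lambda)$. The emptying time is dominated by a last passage time with independent exponential weights of rate $1-q$. This is a maximum over at most $2^n$ paths of at most $n$ boxes each. By Chernoff's bound, $1-u_t(\lambda)\le4^ne^{-(1-q)t/2}$.
\end{proof}

\begin{lem}\label{lem:eigen}
Let $f:\YY\to[0,\infty)$ satisfy $Lf=(c-1)f$ with $c\ge0$. Then
\begin{equation}\label{eq:onebox}
(1-q)f(\nu)\le(c+\crn(\lambda))f(\lambda)\qquad\text{for }\lambda\nearrow\nu .
\end{equation}
Moreover, $e^{tL}f=e^{(c-1)t}f$, and $f(\lambda)\le C^{\lambda_1+\ell(\lambda)}f(\varnothing)$ with $C$ depending only on $c$ and $q$.
\end{lem}
\begin{proof}
The nonzero jump rates lie in $[1-q,1]$, and there are $\crn(\lambda)+1$ of them. This gives \eqref{eq:onebox}. In particular, the support of $f$ is closed under removing boxes.

On this support consider the chain with rates $L(\lambda,\nu)f(\nu)/f(\lambda)$. Its total rate is at most $c+|\lambda|$, so it does not explode. Its transition probabilities are $e^{(1-c)t}e^{tL}(\lambda,\nu)f(\nu)/f(\lambda)$, and they sum to $1$. This is the second claim.

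It follows that $\pi_t(\lambda)f(\lambda)\le e^{(c-1)t}f(\varnothing)$. As $d_\lambda\le1$, we get $f(\lambda)\le e^{ct}f(\varnothing)/u_t(\lambda)$. Now use Lemma~\ref{lem:u}(c).
\end{proof}

By Proposition~\ref{prop:pieri}, the lemma applies to $f(\lambda)=\varphi(g_\lambda)$ for every $j$-positive $\varphi$, with $c=\varphi(j_1)$.

\section{Positive generators}

\subsection{A product formula}
The weights below are of the kind produced by fusion; compare \cite{BM,CMP,GWZ}. We need them in a visibly positive form.

\begin{prop}\label{prop:w}
The entry $T_{\theta_{a,b}}(\lambda,\mu)$ vanishes unless $\mu\subseteq\lambda$. In that case
\[
T_{\theta_{a,b}}(\lambda,\mu)=\prod_{r\ge1}w(\lambda_r-\mu_r,\ \lambda_{r+1}-\mu_{r+1};\ \lambda_r-\lambda_{r+1}),
\]
where
\begin{equation}\label{eq:w}
w(k,l;m)=\sum_{j}q^{j(m-k+j)}\qb m{k-j}\qb lj(a;q)_j\prod_{s=j}^{k-1}(b-aq^s),
\end{equation}
and the sum is over $\max(0,k-m)\le j\le\min(k,l)$.
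\end{prop}
\begin{proof}
Define $\tilde R_a(\nu,\mu)=\mathbf 1_{\mu\subseteq\nu}\prod_r(a;q)_{\nu_r-\mu_r}\qb{\nu_r-\mu_{r+1}}{\mu_r-\mu_{r+1}}$. In $\sum_\nu R_b(\lambda,\nu)\tilde R_a(\nu,\mu)$ the numbers $i=\lambda_r-\nu_r$ range independently. So this sum is a product over $r$ of the factors
\[
\sum_i\qb mi\qb{m+l-i}{k-i}(a;q)_{k-i}\prod_{s=0}^{i-1}(b-q^s),
\]
with $(k,l;m)$ as in the statement. By the $q$-Vandermonde identity,
\[
\qb mi\qb{m+l-i}{k-i}=\sum_jq^{j(m-k+j)}\qb lj\qb m{k-j}\qb{k-j}i .
\]
Write $(a;q)_{k-i}=(a;q)_j(aq^j;q)_{k-j-i}$, and sum over $i$ using
\[
\sum_i\qb ni(c;q)_{n-i}\prod_{s=0}^{i-1}(b-q^s)=\prod_{s=0}^{n-1}(b-cq^s).
\]
This identity is the coefficient of $z^n$ in $\frac{(cz;q)_\infty}{(z;q)_\infty}\frac{(z;q)_\infty}{(bz;q)_\infty}=\frac{(cz;q)_\infty}{(bz;q)_\infty}$. The result is $w(k,l;m)$. Thus $R_b\tilde R_a$ is the asserted matrix.

When $b=a$, we have $w(k,0;m)=\mathbf 1_{k=0}$. Looking at the lowest row in which $\lambda$ and $\mu$ differ, we see that $R_a\tilde R_a=I$. Therefore $R_b\tilde R_a=T_{\theta_{1,b}}T_{\theta_{1,a}}^{-1}=T_{\theta_{a,b}}$.
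\end{proof}

\begin{ex}\label{ex:alpha}
For $\theta_\alpha$ we have $b=aq$, so $w(k,l;m)=0$ when $k\ge2$ and $l\le1$. Hence only vertical strips occur, and
\[
w(0,l;m)=1,\qquad w(1,0;m)=\alpha(1-q^m),\qquad w(1,1;m)=\alpha+q^m .
\]
These are the vertex weights that define $j_{\lambda'/\mu'}(\alpha)$ in \cite{GWZ}.
\end{ex}

\begin{cor}\label{cor:if}
Every specialization of the form \eqref{eq:main} satisfies $T_\varphi\ge0$ entrywise.
\end{cor}
\begin{proof}
The property $T_\psi\ge0$ is preserved by unions and pointwise limits. It holds for $\theta_\alpha$ with $\alpha\ge0$ by Example~\ref{ex:alpha}. It holds for $\theta_{a,b}$ with $0\le a\le\min(1,b)$ by \eqref{eq:w}, and in particular for $\theta_{1,1+\beta}$. For $a\in[0,1]$ and $c\ge0$, the $n$-fold union of $\theta_{a,a+c/n}$ tends to the specialization with $\alpha=\beta=0$ and $\sigma=c\delta_a$. Finally, finitely supported measures are weakly dense.
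\end{proof}

\subsection{Removing rows and columns}
Call a $j$-positive specialization $\varphi$ \emph{reduced} if
\[
\limsup_n\varphi(g_{(n)})^{1/n}\le1\qquad\text{and}\qquad\limsup_n\varphi(g_{(1^n)})^{1/n}\le1 .
\]
By \eqref{eq:cauchy}, $E_\varphi(x)=\sum_n\varphi(g_{(n)})x^n/(q;q)_n$. So the first condition says that $E_\varphi$ converges in the unit disc.

An \emph{elementary factor} of $\varphi$ is a specialization $\theta$, equal to $\theta_\alpha$ with $\alpha>0$ or to $\theta_{1,1+\beta}$ with $\beta>0$, such that $\varphi=\theta\cup\varphi'$ for some $j$-positive $\varphi'$.

\begin{lem}\label{lem:peel}
A $j$-positive specialization that is not reduced has an elementary factor.
\end{lem}
\begin{proof}
Put $f(\lambda)=\varphi(g_\lambda)$. If the first condition fails, let $\lambda^{[n]}=(n,\lambda_1,\lambda_2,\dots)$ and $m=\infty$. Otherwise let $\lambda^{[n]}=\lambda+(1^n)$ and $m=1$. In both cases $n$ is taken large compared with $\lambda$. Put $a_n=f(\varnothing^{[n]})$. Since $\crn(\lambda^{[n]})$ is bounded in $n$, inequality \eqref{eq:onebox} gives
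\[
a_{n+1}=O(a_n),\qquad f(\lambda^{[n]})=O(a_n).
\]
So $z:=\limsup a_n^{1/n}$ lies in $(1,\infty)$, and all $a_n$ are positive.

We next construct a substitute for the limit of $s_n/a_n$. For each $i\ge1$ choose $N_i\ge i^2$ with $z^{-N_i}a_{N_i}\ge e^{-N_i/(2i)}$, and put $\omega_i(n)=z^{-n}e^{-|n-N_i|/i}$. For sequences $s_n=O(a_n)$ define
\[
\Av(s_n)=\lim_i\frac{\sum_n\omega_i(n)s_n}{\sum_n\omega_i(n)a_n},
\]
where the limit is along a fixed free ultrafilter. This functional is linear and positive. The denominator is finite and at least $e^{-N_i/(2i)}$, while $\omega_i(n)=O(e^{-N_i/i})$ for fixed $n$. So $\Av$ ignores finitely many terms and vanishes on sequences that are $o(a_n)$. Since $\omega_i(n-1)/\omega_i(n)\to z$ uniformly in $n$, we also have $\Av(s_{n+1})=z\Av(s_n)$.

Let $f'(\lambda)=\Av(f(\lambda^{[n]}))$. Then $f'\ge0$ and $f'(\varnothing)=1$. By Proposition~\ref{prop:pieri},
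\[
(x;q)_\infty E_\varphi(x)f(\lambda^{[n]})=\sum_{k\ge0}\sum_\nu P_x(\lambda^{[n]},\nu^{[n+k]})f(\nu^{[n+k]}).
\]
The coefficient of $x^i$ involves only the terms with $k+|\nu/\lambda|\le i$. From the definition of $P_x$,
\[
P_x(\lambda^{[n]},\nu^{[n+k]})\longrightarrow\phi_x(k\mid m)P_x(\lambda,\nu)
\]
coefficientwise as $n\to\infty$. Applying $\Av$ to each coefficient, we get
\[
(x;q)_\infty E_\varphi(x)f'=\Big(\sum_k\phi_x(k\mid m)z^k\Big)P_xf' .
\]
The sum in parentheses is $E_\theta(x)$, where $\theta=\theta_{1,z}$ if $m=\infty$ and $\theta=\theta_{z-1}$ if $m=1$.

Define $\varphi'$ by $\varphi=\theta\cup\varphi'$, and define a linear functional $\Psi$ by $\Psi(g_\lambda)=f'(\lambda)$. The last identity says that $\Psi(e_nF)=\varphi'(e_n)\Psi(F)$ for all $n$ and all $F\in\Lambda$. As $\Psi(1)=1$, we conclude that $\Psi=\varphi'$. So $\varphi'$ is $j$-positive.
\end{proof}

\begin{prop}\label{prop:reduce}
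Every $j$-positive $\varphi$ has the form $\varphi_\infty\cup\bigcup_i\theta_{\alpha_i}\cup\bigcup_i\theta_{1,1+\beta_i}$, where $\varphi_\infty$ is reduced and the $\alpha_i,\beta_i\ge0$ are summable.
\end{prop}
\begin{proof}
Put $\varphi_0=\varphi$. If $\varphi_n$ has no elementary factor, it is reduced and we stop. Otherwise let $s_n$ be the supremum of $\theta(j_1)$ over its elementary factors. Choose a factorization $\varphi_n=\theta^{(n)}\cup\varphi_{n+1}$ with $\theta^{(n)}(j_1)\ge s_n/2$.

Suppose that this never stops. The value on $j_1$ is nonnegative and additive under unions. It equals $(1-q)\alpha$ for $\theta_\alpha$ and $\beta$ for $\theta_{1,1+\beta}$. Hence the parameters are summable, $s_n\to0$, and $\varphi_n$ converges to a $j$-positive $\varphi_\infty$. We have $\varphi_n=\varphi_\infty\cup\bigcup_{i\ge n}\theta^{(i)}$. By Corollary~\ref{cor:if}, an elementary factor of $\varphi_\infty$ would then be one of every $\varphi_n$. This contradicts $s_n\to0$, so $\varphi_\infty$ is reduced.
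\end{proof}

\subsection{An increasing function}
The function $\varphi(g_\lambda)$ need not be monotone in $\lambda$. It becomes so after a union with $\theta_{0,1}$. Since $T_{\theta_{0,1}}=\tilde R_0$, we have
\begin{equation}\label{eq:h}
h_\varphi(\lambda):=(\theta_{0,1}\cup\varphi)(g_\lambda)=\sum_{\mu\subseteq\lambda}\varphi(g_\mu)\prod_{r\ge1}\qb{\lambda_r-\mu_{r+1}}{\mu_r-\mu_{r+1}} .
\end{equation}
In particular $\theta_{0,1}(g_\lambda)=1$, and so $h_\varphi=T_\varphi\mathbf 1$.

\begin{lem}\label{lem:h}
Let $\varphi$ be $j$-positive and let $h=h_\varphi$.
\begin{enumerate}
\item[(a)] The function $h$ is increasing, and $\max(1,\varphi(g_\lambda))\le h(\lambda)\le C^{\lambda_1+\ell(\lambda)}$.
\item[(b)] If $E_\varphi$ converges in the unit disc, then $P_xh=E_\varphi(x)h$ for all $0<x<1$.
\item[(c)] If $\varphi$ is reduced, then for every $\eps>0$ there is $C_\eps$ such that $h(\nu)\le C_\eps e^{\eps|\nu/\lambda|}h(\lambda)$ whenever $\nu/\lambda$ lies in one row or in one column.
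\end{enumerate}
\end{lem}
\begin{proof}
Proposition~\ref{prop:pieri} gives $Lh=\varphi(j_1)h$. It also gives the formal identities $P_xh=E_\varphi(x)h$ and $B_yh=Z(y)h$, where $Z(y)=Q_\varphi(y/(1-y))$. Part (a) follows from \eqref{eq:h} and Lemma~\ref{lem:eigen}.

All terms of $Lh(\lambda)=\sum_{\lambda\nearrow\nu}L(\lambda,\nu)(h(\nu)-h(\lambda))$ are nonnegative. Hence $h(\nu)\le Ch(\lambda)$ for all $\lambda\nearrow\nu$, with a uniform constant.

For (b), fix $\lambda$. In $\sum_\nu P_x(\lambda,\nu)h(\nu)$ only $\nu_1$ is unbounded, so $h(\nu)\le C_\lambda h((\nu_1))$. By \eqref{eq:h} and the hypothesis, $h((n))=e^{o(n)}$. The sum therefore converges locally uniformly in $|x|<1$, and the formal identity holds there as an identity of functions.

Now let $\varphi$ be reduced. Then also $h((1^n))=e^{o(n)}$. The same argument, with $\ell(\nu)$ in place of $\nu_1$, shows that $Z$ converges and $B_yh=Z(y)h$ for $|y|<1$. Let $k=|\nu/\lambda|$. If $\nu/\lambda$ lies in a row, a geometric step from $\lambda$ covers $\nu$ with probability at least $x^k(x;q)_\infty$. If it lies in a column, a Bernoulli step covers $\nu$ with probability at least $(1-q)y^k$. Since $h$ is increasing, we get, respectively,
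\[
x^k(x;q)_\infty\,h(\nu)\le E_\varphi(x)h(\lambda),\qquad (1-q)y^k\,h(\nu)\le Z(y)h(\lambda).
\]
Take $x=y=e^{-\eps}$.
\end{proof}

\section{Limit shapes of geometric $q$-TASEP}

Fix a nonempty finite list $\mathbf x=(x_i)$ of numbers in $(0,1)$. Let $\PP_N$ be the law of the partition $\lambda$ obtained from $\varnothing$ by the kernel $(\prod_iP_{x_i})^N$, and let $\EE_N$ be its expectation. If $\psi$ is $j$-positive and $E_\psi$ converges in the unit disc, then Lemma~\ref{lem:h} gives
\begin{equation}\label{eq:cheb}
\EE_N\,h_\psi(\lambda)=\prod_iE_\psi(x_i)^N,\qquad\text{and hence}\qquad \PP_N(\lambda\supseteq\mu)\le\frac{\prod_iE_\psi(x_i)^N}{h_\psi(\mu)} .
\end{equation}

The distribution $\phi_a(\cdot\mid\infty)$ has mean $\gamma(a)=\sum_{s\ge0}aq^s/(1-aq^s)$. Define the \emph{speed} and the \emph{limit shape} by
\[
v(a)=v_{\mathbf x}(a)=\sum_i\gamma(ax_i),\qquad S(y)=\sup_{0\le a<1}\big(v(a)-y\gamma(a)\big)\quad(y\ge0).
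\]
The function $S$ is convex, decreasing and continuous, and $S(0)=v(1)$. We have $\gamma(ax)\le x\gamma(a)$, and $\gamma(ax)/\gamma(a)\to x$ as $a\to0$. So $S(y)>0$ exactly when $y<y^*:=\sum_ix_i$.

For real $M>0$, let $\kappa(M)=\kappa_{\mathbf x}(M)$ be the partition with parts $\lfloor MS(r/M)\rfloor$, $r\ge1$. Let $\Gamma(k,N)$ be the union of the $k\times kN$ and $kN\times k$ rectangles.

\begin{thm}\label{thm:shape}
Let $0<\delta<1$.
\begin{enumerate}
\item[(a)] $\PP_N\big(\lambda\supseteq\kappa((1-\delta)N)\big)\to1$ as $N\to\infty$.
\item[(b)] For every $A>0$ there is $k$ such that, for all large $N$,
\[
\PP_N\big(\lambda\not\subseteq\kappa((1+\delta)N)\cup\Gamma(k,N)\big)\le e^{-AN}.
\]
\end{enumerate}
\end{thm}

For constant $x_i$, the law of large numbers and the fluctuations were studied by Vet\H{o} \cite{Ve}. For us the essential point is that $A$ in (b) is arbitrary. We call a sequence of events \emph{negligible} if $N^{-1}\log\PP_N$ of these events tends to $-\infty$.

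\subsection{Monotone coupling}
The $q$-Pascal rule gives
\[
\phi_x(k\mid m+1)=(1-xq^{m-k})\,\phi_x(k\mid m)+xq^{m-k+1}\phi_x(k-1\mid m).
\]
So a sample of $\phi_x(\cdot\mid m+1)$ is obtained from one of $\phi_x(\cdot\mid m)$ by adding $0$ or $1$. The quantile functions $J_x(m,U)$, $0<U<1$, therefore satisfy
\[
J_x(m,U)\le J_x(m+1,U)\le J_x(m,U)+1,\qquad J_x(m,U)\le J_x(\infty,U).
\]
We realize the process by the updates $\lambda_r\mapsto\lambda_r+J_x(\lambda_{r-1}-\lambda_r,U)$, with an independent uniform $U$ for each row and each step. The update is increasing in $\lambda_{r-1}$, $\lambda_r$ and $U$. By Harris' inequality \cite{Ha}, increasing events are positively correlated under $\PP_N$.

\begin{lem}\label{lem:lower}
For every $\eps>0$, the event $\mathcal G_\eps=\{\lambda_r\ge N(S(r/N)-\eps)\text{ for all }r\}$ has probability tending to $1$.
\end{lem}
\begin{proof}
We use the classical Burke argument. Fix $a\in(0,1)$. Take a two-sided configuration $(\xi_r)_{r\in\mathbb Z}$ with $\xi_1=0$ and independent gaps $m_r=\xi_{r-1}-\xi_r$ of law $\phi_a(\cdot\mid\infty)$. Run it by the same rule, with the same uniform variables in the rows $r\ge1$. Then $\xi_r\le\lambda_r$ for $r\ge1$ at all times.

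We have
\[
\phi_a(m\mid\infty)\,\phi_x(k\mid m)=(a;q)_\infty\cdot\frac{(ax)^k}{(q;q)_k}\cdot\frac{a^{m-k}(x;q)_{m-k}}{(q;q)_{m-k}} .
\]
So in one step the jumps $k_r$ and the remainders $m_r-k_r$ are all independent, and $k_r$ has law $\phi_{ax}(\cdot\mid\infty)$. The new gaps $(m_r-k_r)+k_{r-1}$ are again independent with law $\phi_a(\cdot\mid\infty)$. Those with $r\le n$ are independent of $k_n$, and the future of row $n$ depends on no other gaps. Hence the successive jumps of row $n$ are independent.

For $y>0$ and $n=\lceil yN\rceil$, the final value of $\xi_n/N$ thus tends to $v(a)-y\gamma(a)$ in probability. Optimizing over $a$ gives $\PP_N(\lambda_n\ge N(S(y)-\eps/2))\to1$. Apply this on a fine finite grid of values of $y$, and use that $\lambda_r$ decreases in $r$.
\end{proof}

\subsection{Overshooting the limit shape}
Fix $a\in(0,1)$ and write $\gamma=\gamma(a)$. Let $\Delta_N(s)$ be the triangular partition with parts $\max(0,\lfloor sN-r\gamma\rfloor)$.

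\begin{lem}\label{lem:triangle}
If $s>v(a)$, then the event $\{\lambda\supseteq\Delta_N(s)\}$ is negligible.
\end{lem}
\begin{proof}
Let $a<b<1$, $T=T_{\theta_{a,b}}$ and $h_M=T^M\mathbf 1$. Thus $h_M=h_\psi$ for the $M$-fold union $\psi$ of $\theta_{a,b}$. We claim that for all $s>0$,
\begin{equation}\label{eq:claim}
\liminf_{N\to\infty}N^{-1}\log h_M(\Delta_N(s))\ge Ms\log(b/a).
\end{equation}
Assume this for the moment. Since $\sum_i\log E_{\theta_{a,b}}(x_i)=\int_a^bv(t)\,dt/t\le v(b)\log(b/a)$, inequality \eqref{eq:cheb} gives
\[
\limsup_{N\to\infty}N^{-1}\log\PP_N(\lambda\supseteq\Delta_N(s))\le-M(s-v(b))\log(b/a).
\]
Choosing $b$ with $v(b)<s$ and letting $M\to\infty$ proves the lemma.

We prove \eqref{eq:claim} by induction on $M$, the case $M=0$ being trivial. Fix $0<\eps<s/3$. Put $\nu=\Delta_N(s)$ and $n=\lfloor(s-2\eps)N/\gamma\rfloor$. Let $\mathcal A$ be the set of partitions $\mu$ with $\ell(\mu)\le n$ and
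\[
|\mu_r-((s-2\eps)N-r\gamma)|\le\eps N\qquad\text{for }r\le n .
\]
Every $\mu\in\mathcal A$ contains $\Delta_N(s-3\eps)$. As $T\ge0$ and $h_M$ is increasing,
\begin{equation}\label{eq:ind}
h_{M+1}(\nu)\ge h_M(\Delta_N(s-3\eps))\sum_{\mu\in\mathcal A}T(\nu,\mu).
\end{equation}

Sample a partition with at most $n$ rows by taking the differences $\mu_r-\mu_{r+1}$, $r\le n$, independent with law $\phi_a(\cdot\mid\infty)$. Then $\mu$ has probability $(a;q)_\infty^na^{\mu_1}/d_\mu$. By the law of large numbers, $\mathcal A$ has probability tending to $1$. So for large $N$,
\begin{equation}\label{eq:count}
\sum_{\mu\in\mathcal A}\frac1{d_\mu}\ge\frac12\,(a;q)_\infty^{-n}\,a^{\gamma-(s-3\eps)N}.
\end{equation}

For $\mu\in\mathcal A$ put $i_r=\nu_{r+1}-\mu_r$. For large $N$ we have $i_r\ge\eps N/2$ when $r\le n$, and $i_r=\nu_{r+1}$ when $r>n$. In the $r$th factor of $T(\nu,\mu)$, keep only the term $j=k-m=i_r$ of \eqref{eq:w}. That term equals
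\[
b^{\nu_r-\nu_{r+1}}\,(a;q)_{i_r}\,\frac{(q^{i_r+1};q)_{\mu_r-\mu_{r+1}}\,(q^{i_r}a/b;q)_{\nu_r-\nu_{r+1}}}{(q;q)_{\mu_r-\mu_{r+1}}} .
\]
The product of the numerators of these fractions over $r\le n$ is $1-o(1)$, uniformly in $\mu$. Over $r>n$ it telescopes to $(a/b;q)_{\nu_{n+1}}$. Therefore
\[
T(\nu,\mu)\ge\tfrac12\,(a/b;q)_\infty\,b^{sN}\,(a;q)_\infty^{sN/\gamma}\big/d_\mu .
\]
With \eqref{eq:count}, this gives $\sum_{\mathcal A}T(\nu,\mu)\ge(b/a)^{sN}e^{-C\eps N}$ for large $N$, where $C$ does not depend on $\eps$. Substitute this in \eqref{eq:ind} and let $\eps\to0$.
\end{proof}

\begin{lem}\label{lem:point}
If $y_0>0$ and $z>S(y_0)$, then the event $\mathcal B=\{\lambda_{\lceil y_0N\rceil}\ge zN\}$ is negligible.
\end{lem}
\begin{proof}
Choose $0<y_1<\min(y_0,y^*)$ with $S(y_1)<z$. Since $S(y_1)>0$ and $\gamma(a)\to\infty$ as $a\to1$, the supremum defining $S(y_1)$ is attained at some $a\in(0,1)$. There $v'(a)=y_1\gamma'(a)$. For $y\ne y_1$ the point $a$ is not critical for $v-y\gamma$, so $S(y)>v(a)-y\gamma(a)$.

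Thus the function $\max(S(y),z\mathbf 1_{y<y_0})-v(a)+y\gamma(a)$ is positive on $[0,\infty)$. It is lower semicontinuous and tends to infinity, so it is at least $2\eps$ for some $\eps>0$. On $\mathcal B\cap\mathcal G_\eps$ we then have $\lambda\supseteq\Delta_N(v(a)+\eps)$. Both events are increasing, so
\[
\PP_N(\mathcal B)\,\PP_N(\mathcal G_\eps)\le\PP_N\big(\lambda\supseteq\Delta_N(v(a)+\eps)\big).
\]
Now apply Lemmas~\ref{lem:lower} and~\ref{lem:triangle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Put $S_t(y)=tS(y/t)$. If $t'>t$, then $S_{t'}>S_t$ on $[0,t'y^*)$. So $S\ge S_{1-\delta}+\eps$ on $[0,(1-\delta)y^*]$ for some $\eps>0$. Part (a) now follows from Lemma~\ref{lem:lower}.

For (b), put $\bar y=(1+\delta/2)y^*$, and choose $\eps>0$ with $S_{1+\delta}\ge S+2\eps$ on $[0,\bar y]$. Choose $0=y_0<y_1<\dots<y_m=\bar y$ with $S(y_{i-1})-S(y_i)\le\eps$. Let $k$ be at least the length of $\mathbf x$, so that $\ell(\lambda)\le kN$. Then $\lambda\subseteq\kappa((1+\delta)N)\cup\Gamma(k,N)$ as soon as
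\[
\lambda_{\lceil y_iN\rceil}\le(S(y_i)+\eps)N\ \ (1\le i\le m),\qquad \lambda_1\le kN,\qquad\lambda_k\le(S(0)+\eps)N,\qquad\lambda_{\lceil\bar yN\rceil}<k .
\]
The first condition fails on a negligible event, by Lemma~\ref{lem:point}. It remains to show that each of the others fails with probability at most $C_ke^{-\eta kN}$ for large $k$, where $\eta>0$ does not depend on $k$.

Let $X_r$ be the sum of the variables $J_x(\infty,U)$ over all steps of row $r$. The $X_r$ are independent, and each is a sum of $N$ i.i.d.\ variables with mean $S(0)$ and an exponential moment. We have $\lambda_1=X_1$ and $\lambda_k\le\min_{r\le k}X_r$. So Chernoff's bound handles the second and third conditions.

For the fourth, put $n=\lceil\bar yN\rceil$. As $\bar y>\sum_ix_i$, there is $\alpha>0$ with $\bar y\log(1+\alpha)>\sum_i\log(1+\alpha x_i)$. Let $\psi$ be the $k$-fold union of $\theta_\alpha$. Removing one full column at a time, Example~\ref{ex:alpha} gives
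\[
h_\psi((k^n))\ge\psi(g_{(k^n)})\ge(q;q)_k\,\alpha^k(1+\alpha)^{k(n-1)} .
\]
Now \eqref{eq:cheb} with $\mu=(k^n)$ gives the required bound.
\end{proof}

\section{Positive specializations}

\subsection{A comparison principle}
\begin{prop}\label{prop:compare}
Let $\varphi$ be reduced. There is $x_0\in(0,1)$ such that for all finite lists $\mathbf x,\mathbf x'$ in $(0,x_0]$,
\[
v_{\mathbf x}\le v_{\mathbf x'}\ \text{ on }[0,1]\quad\Longrightarrow\quad\prod_iE_\varphi(x_i)\le\prod_iE_\varphi(x_i').
\]
\end{prop}
\begin{proof}
Call the two products $Z$ and $Z'$. Both are at least $1$, so we may assume that $\mathbf x$, and hence $\mathbf x'$, is nonempty. Let $h=h_\varphi$, and choose $C_1\ge1$ with $h(\lambda)\le C_1^{\lambda_1+\ell(\lambda)}$. Put $x_0=1/(2C_1^2)$. For the process with steps $\mathbf x$ we then have $\EE_Nh^2\le e^{AN}$ for some $A>0$.

Fix $\delta\in(0,1)$, take $k$ from Theorem~\ref{thm:shape}(b), and put $\kappa=\kappa_{\mathbf x}((1+\delta)N)$. By \eqref{eq:cheb}, monotonicity of $h$ and the Cauchy--Schwarz inequality,
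\[
Z^N=\EE_Nh\le h(\kappa\cup\Gamma(k,N))+1 .
\]
One passes from $\kappa$ to $\kappa\cup\Gamma(k,N)$ by extending $k$ rows and then $k$ columns, one at a time, by at most $kN$ boxes each. So Lemma~\ref{lem:h}(c) gives $Z^N\le e^{o(N)}h(\kappa)$.

Put $N'=\lceil N(1+\delta)/(1-\delta)\rceil$. The hypothesis on the speeds implies $\kappa\subseteq\kappa_{\mathbf x'}((1-\delta)N')$. By Theorem~\ref{thm:shape}(a) and \eqref{eq:cheb} for $\mathbf x'$, we get $h(\kappa)\le2(Z')^{N'}$ for large $N$. Let $N\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{Completing the proof}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
Sufficiency and skew positivity are Corollary~\ref{cor:if}. By Proposition~\ref{prop:reduce}, for necessity we may assume that $\varphi$ is reduced.

Put $\chi_x(a)=\sum_{s\ge0}xq^s/(1-axq^s)$, so that $v_{\mathbf x}(a)=a\sum_i\chi_{x_i}(a)$. For $x_i\in(0,x_0]$ and integers $c_i$, Proposition~\ref{prop:compare} says that
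\[
\sum_ic_i\chi_{x_i}\ge0\ \text{ on }[0,1]\quad\Longrightarrow\quad\sum_ic_i\log E_\varphi(x_i)\ge0 .
\]
This extends to rational $c_i$ by scaling. Since $\chi_x>0$, it extends to real $c_i$ by approximation from above. Hence $\chi_x\mapsto\log E_\varphi(x)$ is a well-defined positive linear functional on a subspace of $C[0,1]$. This subspace contains a strictly positive function. By the Riesz extension and representation theorems, there is a finite measure $\sigma\ge0$ with
\[
\log E_\varphi(x)=\int_{[0,1]}\chi_x(a)\,\sigma(da)\qquad(0<x\le x_0).
\]
Both sides are analytic at $0$, so this is an identity of power series. Since $\chi_{-qu}(a)-\chi_{-u}(a)=u/(1+au)$, we obtain \eqref{eq:main} with $\alpha=\beta=0$.

For uniqueness, rewrite \eqref{eq:main} as
\begin{equation}\label{eq:tau}
\log Q_\varphi(u)=\int_\RR\frac{u\,\tau(da)}{1+au},\qquad\tau=\sigma+\sum_i\mathrm{Leb}_{[-\alpha_i,-q\alpha_i]}+\sum_i\mathrm{Leb}_{[1,1+\beta_i]} .
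\end{equation}
The measure $\tau$ is finite and compactly supported, and $\varphi$ determines its moments. So $\varphi$ determines $\tau$. Its restriction to $[0,1]$ is $\sigma$, and its density at $t>1$ is $\#\{i:1+\beta_i>t\}$. If $n(t)$ is its density at $-t<0$, then $\#\{i:\alpha_i>t\}=\sum_{s\ge0}n(t/q^s)$ for almost every $t$. (For $q=0$ only the term $s=0$ is present.)
\end{proof}

\begin{cor}[Matveev \cite{Mat}]\label{cor:kerov}
Let $0\le q<1$. If $\varphi(Q_\lambda)\ge0$ for all $\lambda$, then
\[
Q_\varphi(u)=e^{cu}\prod_i\frac{1-q\alpha_iu}{1-\alpha_iu}\prod_i(1+b_iu)
\]
with $c\ge0$ and summable $\alpha_i,b_i\ge0$.
\end{cor}
\begin{proof}
The expansion of $W_\lambda$ in the $\ff_\mu$ has coefficients in $\mathbb N[q]$ \cite[Corollary~5.2]{GWZ}. Compare \eqref{eq:cauchy} with the classical identity $\prod_iE(x_i)=\sum_\lambda W_\lambda(x_1,x_2,\dots)Q_{\lambda'}/d_\lambda$. This shows that each $j_\mu$ is a nonnegative combination of the $Q_\lambda$. Hence the specialization with series $Q_\varphi(su)$ is $j$-positive for every $s>0$.

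Its measure in \eqref{eq:tau} is $s$ times the image of $\tau$ under $a\mapsto sa$, and this operation preserves the values of a density. Therefore $\tau$ has a decreasing integer-valued density on $(1/s,\infty)$. Letting $s\to\infty$, we see that $\tau=c\delta_0+\sum_i\mathrm{Leb}_{[0,b_i]}$ on $[0,\infty)$.
\end{proof}

\section{Martin boundary of $q$-TASEP}

We show that along a typical trajectory the Martin kernel converges to a random multiplicative functional on $\Lambda$.

\subsection{Locality of power sums}
Fix $n\ge1$. Say that $\lambda$ is \emph{close} to $\nu$ if $\lambda\subsetneq\nu$ and $\nu/\lambda$ has at most $n$ boxes, all within $n$ consecutive rows.

\begin{lem}\label{lem:local}
The off-diagonal entries $\MM_{p_n}(\lambda,\nu)$ are uniformly bounded, and they vanish unless $\lambda$ is close to $\nu$.
\end{lem}
\begin{proof}
Let $A_r(x)$ be the matrix of the geometric update of row $r$ alone. Then $P_x=\cdots A_2A_1$. An entry indexed by partitions with at most $m$ rows involves only $A_1,\dots,A_{m+1}$. We have $A_r=I+O(x)$, and the coefficients of $A_r$ and $A_s$ commute when $|r-s|\ge2$. The coefficient of $x^i$ in $A_r$ adds at most $i$ boxes to row $r$. Its entries are bounded by $(q;q)_\infty^{-2}$.

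Put $D_{r,-1}=0$, $D_{r,0}=(\partial_xA_r)A_r^{-1}$ and $D_{r,i}=A_{r+i}D_{r,i-1}A_{r+i}^{-1}$ for $i\ge1$. Then $(\partial_xP_x)P_x^{-1}=\sum_r\lim_iD_{r,i}$. Since $A_{r+i}$ commutes with $D_{r,i-2}$,
\[
D_{r,i}-D_{r,i-1}=[A_{r+i}-I,\ D_{r,i-1}-D_{r,i-2}]\,A_{r+i}^{-1}.
\]
By induction this is $O(x^i)$. So the coefficient of $x^{n-1}$ in $(\partial_xP_x)P_x^{-1}$ is $\sum_r[x^{n-1}]D_{r,n-1}$. By Proposition~\ref{prop:pieri}, it equals $(-1)^{n-1}\MM_{p_n}$ up to a multiple of $I$.

The $r$th summand has entries bounded uniformly in $r$. It adds at most $n$ boxes, all in rows $r,\dots,r+n-1$. At most $n$ summands contribute to a given off-diagonal entry.
\end{proof}

\subsection{Backward martingales}
Let $H$ be normalized and space-time harmonic. In the rest of this section, $(\lambda(t))_{t\ge0}$ is the process whose law on each interval $[0,t]$ has density $H_t(\lambda(t))$ with respect to $q$-TASEP started at $\varnothing$. Its law at time $t$ is $\rho_t=\pi_tH_t$.

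Given the trajectory from time $t$ on, the past is a $q$-TASEP bridge. Run backwards, it is a chain on a finite set with rates
\begin{equation}\label{eq:back}
L_t^*(\nu,\lambda)=\frac{\pi_t(\lambda)L(\lambda,\nu)}{\pi_t(\nu)}\ge1-q\qquad(\lambda\nearrow\nu).
\end{equation}
The inequality follows from \eqref{eq:rev} and Lemma~\ref{lem:u}(a).

For $t>s\ge0$ the Martin kernel is $K_t^{s,\mu}(\nu)=e^{(t-s)L}(\mu,\nu)/\pi_t(\nu)$. The process $K_t^{s,\mu}(\lambda(t))$ is a nonnegative backward martingale with mean $H_s(\mu)$. So it converges in $L^1$ as $t\to\infty$. Define random linear functionals $\Phi_s$ on $\Lambda$ by letting $\Phi_s(g_\mu)$ be this limit. Then
\[
\Phi_s(g_\mu)\ge0,\qquad\EE\,\Phi_s(g_\mu)=H_s(\mu),\qquad\Phi_0(1)=1 .
\]

Fix $s$ and $\mu$, and write $K_t=K_t^{s,\mu}$. For $F\in\Lambda$ the triangular matrices $\MM_F$ and $e^{(t-s)L}$ commute, so
\begin{equation}\label{eq:commute}
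\sum_\kappa\MM_F(\mu,\kappa)K_t^{s,\kappa}(\nu)=\sum_\lambda\frac{\pi_t(\lambda)}{\pi_t(\nu)}\,\MM_F(\lambda,\nu)\,K_t(\lambda).
\end{equation}
Subtract $K_t(\nu)$ times the same identity for $(s,\mu)=(0,\varnothing)$. With $\nu=\lambda(t)$ and the limit taken in probability, we get
\begin{equation}\label{eq:defect}
\Phi_s(Fg_\mu)-\Phi_0(F)\Phi_s(g_\mu)=\lim_{t\to\infty}\sum_{\lambda\ne\nu}\frac{\pi_t(\lambda)}{\pi_t(\nu)}\,\MM_F(\lambda,\nu)\,\big(K_t(\lambda)-K_t(\nu)\big).
\end{equation}

To estimate the right side, put $\Theta_t=1/(1+K_t)$ and define the energy
\[
\mathcal D(t)=\sum_{\lambda\nearrow\nu}\rho_t(\nu)L_t^*(\nu,\lambda)\big(\Theta_t(\lambda)-\Theta_t(\nu)\big)^2 .
\]
The variables $1/\Theta_t(\lambda(t))$ have constant mean, so they are tight. Moreover,
\begin{equation}\label{eq:convert}
|K_t(\lambda)-K_t(\nu)|\le\frac{2\,|\Theta_t(\lambda)-\Theta_t(\nu)|}{\Theta_t(\nu)^2}\qquad\text{if }\ |\Theta_t(\lambda)-\Theta_t(\nu)|\le\tfrac12\Theta_t(\nu).
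\end{equation}
It will therefore suffice to control differences of $\Theta_t$.

\begin{lem}\label{lem:energy}
We have $\int_{s+1}^\infty\mathcal D(t)\,dt\le1$.
\end{lem}
\begin{proof}
The forward equation gives $\partial_tK_t(\nu)=\sum_{\lambda\nearrow\nu}L_t^*(\nu,\lambda)(K_t(\lambda)-K_t(\nu))$. Hence, for fixed $\nu$,
\[
\sum_{\lambda\nearrow\nu}L_t^*(\nu,\lambda)\big(\Theta_t(\lambda)-\Theta_t(\nu)\big)-\partial_t\Theta_t(\nu)=\sum_{\lambda\nearrow\nu}L_t^*(\nu,\lambda)\frac{(\Theta_t(\lambda)-\Theta_t(\nu))^2}{\Theta_t(\lambda)} .
\]
Apply Dynkin's formula to the backward chain from time $T$ to time $s+1$, and average over $\lambda(T)$. As $0<\Theta_t\le1$, this gives $\int_{s+1}^T\mathcal D\le1$.
\end{proof}

\begin{lem}\label{lem:j1}
For each $s\ge0$, almost surely $\Phi_s(j_1F)=\Phi_0(j_1)\Phi_s(F)$ for all $F\in\Lambda$.
\end{lem}
\begin{proof}
Put $Y_t=K_t^{0,(1)}$, and let $\Sigma_t(\nu)=\sum_{\lambda\nearrow\nu}L_t^*(\nu,\lambda)$ be the total backward rate. Use \eqref{eq:commute} with $F=j_1$ and $(s,\mu)=(0,\varnothing)$, together with \eqref{eq:rev}. This gives
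\[
\Sigma_t(\nu)\le Y_t(\nu)+\crn(\nu)\le Y_t(\nu)+\sqrt{2|\nu|}.
\]
The backward chain started from $\nu$ at time $t$ is at $\varnothing$ at time $0$. A jump from size $m$ lowers the square root of the size by at most $1/\sqrt m$. Since $Y$ is a backward martingale,
\[
\sqrt{|\nu|}\le\int_0^t\EE\big[Y_r(\lambda(r))+\sqrt2\ \big|\ \lambda(t)=\nu\big]\,dr=t\,\big(Y_t(\nu)+\sqrt2\big).
\]
Consequently $\EE\,\Sigma_t(\lambda(t))\le Ct$ for $t\ge1$.

By Lemma~\ref{lem:energy}, $t\mathcal D(t)\to0$ along some sequence $t\to\infty$. By the Cauchy--Schwarz inequality, the sum $\sum_{\lambda\nearrow\nu}L_t^*(\nu,\lambda)|\Theta_t(\lambda)-\Theta_t(\nu)|$ at $\nu=\lambda(t)$ has mean at most $(Ct\mathcal D(t))^{1/2}$. So it tends to $0$ in probability along that sequence. By \eqref{eq:back} and \eqref{eq:convert}, the same holds with $K_t$ in place of $\Theta_t$. Thus \eqref{eq:defect} vanishes for $F=j_1$.
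\end{proof}

\subsection{Multiplicativity}
For $p_n$ we must compare $\Theta_t$ at partitions several boxes apart. The energy controls such a difference only if the intermediate partitions are not too unlikely. An entropy bound provides this.

\begin{prop}\label{prop:eigen}
Let $f\ge0$ satisfy $f(\varnothing)=1$ and $Lf=(c-1)f$. Then $f(\lambda)=\int\varphi(g_\lambda)\,\mathfrak m_f(d\varphi)$ for a probability measure $\mathfrak m_f$ on $\{\varphi\in\Omega:\varphi(j_1)=c\}$.
\end{prop}
\begin{proof}
Note that $c=f((1))\ge0$. By Lemma~\ref{lem:eigen}, we may take $H_t=e^{(1-c)t}f$. We show that \eqref{eq:defect} vanishes for $s=0$, $F=p_n$ and all $n$ and $\mu$. Then $\Phi_0$ is almost surely multiplicative, and we let $\mathfrak m_f$ be its law. The eigenvalue equation gives $\EE\,\Phi_0((j_1-c)^2)=0$, so $\Phi_0(j_1)=c$ almost surely.

\smallskip
\noindent\emph{Step 1: entropy.} Under $q$-TASEP, each of $\lambda_1$ and $\ell(\lambda)$ at time $t$ is dominated by a Poisson variable of mean $t$. Since $f(\lambda)\le C^{\lambda_1+\ell(\lambda)}$, the mean of $e^{\lambda_1+\ell(\lambda)}$ under $\rho_t$ is at most $e^{Ct}$. By Jensen's inequality,
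\begin{equation}\label{eq:linear}
\EE\,\ell(\lambda(t))\le Ct,\qquad\EE\log f(\lambda(t))\le Ct .
\end{equation}
Let $\eta(z)=z\log z-z+1\ge0$, and put
\[
\mathcal E(t)=\sum_{\lambda\nearrow\nu,\ f(\lambda)>0}\rho_t(\lambda)L(\lambda,\nu)\,\eta\big(f(\nu)/f(\lambda)\big).
\]
The process has jump rates $L(\lambda,\nu)f(\nu)/f(\lambda)$. Dynkin's formula for $\log f$ gives
\[
\int_0^T\mathcal E(t)\,dt=\EE\log f(\lambda(T))+(1-c)T\le CT .
\]
The formula applies because, by \eqref{eq:onebox}, the rates weighted by the absolute jumps of $\log f$ sum to at most a polynomial in $\ell(\lambda)$.

Apply Markov's inequality on the intervals $[T,2T]$ to both $\mathcal E$ and $\mathcal D$. With Lemma~\ref{lem:energy}, this gives a sequence $t\to\infty$ along which
\[
\mathcal E(t)\le C\qquad\text{and}\qquad t\mathcal D(t)\to0 .
\]
From now on $t$ runs through this sequence.

Call a pair $\lambda\nearrow\nu$ \emph{$z$-steep} if $\rho_t(\nu)>z\rho_t(\lambda)$. Let $b_t(z)$ be the sum of $\rho_t(\nu)$ over all $z$-steep pairs. For such a pair, \eqref{eq:back} gives
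\[
\rho_t(\lambda)L(\lambda,\nu)\frac{f(\nu)}{f(\lambda)}=\rho_t(\nu)L_t^*(\nu,\lambda)\ge(1-q)\rho_t(\nu),
\]
and in particular $f(\nu)/f(\lambda)\ge(1-q)z$. Hence $\mathcal E(t)\ge(1-q)(\log((1-q)z)-1)\,b_t(z)$. So $b_t(z)\to0$ as $z\to\infty$, uniformly in $t$.

\smallskip
\noindent\emph{Step 2: short chains.} A \emph{short chain} from $\nu$ is a sequence $\nu^i\nearrow\nu^{i-1}\nearrow\dots\nearrow\nu^0=\nu$ with $\nu^i$ close to $\nu$. We call $\nu^i\nearrow\nu^{i-1}$ its last pair. There are at most $C\ell(\nu)$ short chains from $\nu$. Any pair is the last pair of at most $C$ short chains. Here $C$ depends only on $n$.

Let $z_1,\dots,z_n\ge1$. Call $\nu$ \emph{good} if, for each $i$, no short chain of length $i$ from $\nu$ has a $z_i$-steep last pair. If $\nu$ is not good, a shortest offending chain satisfies $\rho_t(\nu)\le z_1\cdots z_{i-1}\rho_t(\nu^{i-1})$. Therefore
\[
\PP(\lambda(t)\text{ is not good})\le C\sum_{i=1}^nz_1\cdots z_{i-1}\,b_t(z_i).
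\]
By choosing $z_1,z_2,\dots$ in turn, we can make this as small as we like, uniformly in $t$.

Let $\Xi_t(\nu)$ be the sum of $|\Theta_t(\nu^i)-\Theta_t(\nu^{i-1})|$ over the last pairs of all short chains from $\nu$. For good $\nu$, every such chain has $\rho_t(\nu)\le z_1\cdots z_n\,\rho_t(\nu^{i-1})$. By the Cauchy--Schwarz inequality, \eqref{eq:back} and \eqref{eq:linear},
\[
\Big(\sum_{\nu\text{ good}}\rho_t(\nu)\,\Xi_t(\nu)\Big)^2\le C\,\EE\,\ell(\lambda(t))\cdot z_1\cdots z_n\,\mathcal D(t)\longrightarrow0 .
\]
So $\Xi_t(\lambda(t))\to0$ in probability.

Join each $\lambda$ close to $\nu$ to $\nu$ by a short chain. A given short chain is the part nearest to $\nu$ of at most $C$ of these chains. The triangle inequality then gives $\sum_{\lambda\text{ close}}|\Theta_t(\lambda)-\Theta_t(\nu)|\le C\,\Xi_t(\nu)$. By \eqref{eq:convert}, at $\nu=\lambda(t)$,
\begin{equation}\label{eq:small}
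\sum_{\lambda\text{ close to }\nu}|K_t(\lambda)-K_t(\nu)|\longrightarrow0\qquad\text{in probability.}
\end{equation}

\smallskip
\noindent\emph{Step 3: the weights.} For $\lambda$ close to $\nu$ we have $d_\nu/d_\lambda\le(1-q)^{-n}$. So Lemma~\ref{lem:u}(b) gives $\pi_t(\lambda)/\pi_t(\nu)\le C\,\pi_{t+1}(\nu)/\pi_t(\nu)$. The last ratio has mean $e^{c-1}$ under $\rho_t$, so it is tight. Together with Lemma~\ref{lem:local} and \eqref{eq:small}, this shows that \eqref{eq:defect} vanishes for $F=p_n$.
\end{proof}

\subsection{Completing the proof}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
The first assertion follows from Lemma~\ref{lem:eigen}.

We next prove uniqueness. By \eqref{eq:onebox}, each set $\Omega_{\le c}=\{\varphi\in\Omega:\varphi(j_1)\le c\}$ is compact. By the Stone--Weierstrass theorem, the functions $\varphi\mapsto\varphi(F)$, $F\in\Lambda$, are dense in $C(\Omega_{\le c})$. The function $H$ determines $\int e^{-t\varphi(j_1)}\varphi(F)\,d\mathfrak m$ for all $t\ge0$. By uniqueness of Laplace transforms, it determines $\int_{\Omega_{\le c}}\varphi(F)\,d\mathfrak m$ for all $c$ and $F$. Hence it determines $\mathfrak m$. The same density statement shows that $\mathfrak m_f$ depends measurably on $f$.

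For existence, put $c=\Phi_0(j_1)$ and $f_s(\mu)=\Phi_s(g_\mu)$. By Lemma~\ref{lem:j1}, almost surely $Lf_s=(c-1)f_s$. Hence $e^{sL}f_s=e^{(c-1)s}f_s$ by Lemma~\ref{lem:eigen}.

We have $\sum_\kappa e^{sL}(\mu,\kappa)K_t^{s,\kappa}=K_t^{0,\mu}$. Along integer times the backward martingales converge almost surely, so Fatou's lemma gives $e^{sL}f_s\le f_0$. Both sides have mean $H_0$, so they are equal almost surely. Thus $f_s=e^{(1-c)s}f_0$, and
\[
H_s(\mu)=\EE\big[e^{(1-c)s}f_0(\mu)\big].
\]
Apply Proposition~\ref{prop:eigen} to the random eigenfunction $f_0$, and take $\mathfrak m=\EE\,\mathfrak m_{f_0}$.
\end{proof}

\section{Some open questions}

\subsection{Negative $q$}
Matveev's theorem also covers $-1<q<0$, but our proof does not. In that range the weight $\alpha+q^m$ of Example~\ref{ex:alpha} can be negative, and the monotonicity used in \eqref{eq:h} is lost. What are the $j$-positive specializations there?

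\subsection{Reading the parameters from a trajectory}
The Thoma parameters are the growth rates of rows and columns \cite{VK}. Our proof suggests that $\beta$ and $\alpha$ govern outlying rows and columns, while $a\in[0,1]$ labels the part of the rarefaction fan with mean gap $\gamma(a)$. Which explicit statistic of $\lambda(t)$ converges to $\sigma$?

\subsection{Other particle systems}
Do Theorems~\ref{thm:A} and~\ref{thm:B} have analogues for spin Hall--Littlewood functions and the $q$-Hahn TASEP, or for ASEP?

\begin{thebibliography}{99}
\bibitem{ASW} M.~Aissen, I.~J.~Schoenberg and A.~M.~Whitney, On the generating functions of totally positive sequences I, \emph{J. Analyse Math.} 2 (1952).
\bibitem{BC1} A.~Borodin and I.~Corwin, Macdonald processes, \emph{Probab. Theory Related Fields} 158 (2014).
\bibitem{BC2} A.~Borodin and I.~Corwin, Discrete time $q$-TASEPs, \emph{Int. Math. Res. Not.} (2015).
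\bibitem{BK} A.~Borodin and S.~Korotkikh, Inhomogeneous spin $q$-Whittaker polynomials, arXiv:2104.01415.
\bibitem{BM} G.~Bosnjak and V.~Mangazeev, Construction of $R$-matrices for symmetric tensor representations related to $U_q(\widehat{sl_n})$, \emph{J. Phys. A} 49 (2016).
\bibitem{BG} A.~Bufetov and V.~Gorin, Stochastic monotonicity in Young graph and Thoma theorem, \emph{Int. Math. Res. Not.} (2015).
\bibitem{CMP} I.~Corwin, K.~Matveev and L.~Petrov, The $q$-Hahn PushTASEP, \emph{Int. Math. Res. Not.} (2021).
\bibitem{Ed} A.~Edrei, On the generating functions of totally positive sequences II, \emph{J. Analyse Math.} 2 (1952).
\bibitem{GK} V.~Gorin and S.~Korotkikh, On the Martin boundary for discrete TASEP, arXiv:2510.23430.
\bibitem{GWZ} A.~Gunna, M.~Wheeler and P.~Zinn-Justin, Inhomogeneous $q$-Whittaker polynomials I: duality and expansions, arXiv:2512.04468.
\bibitem{GY} A.~Gunna and D.~Yeliussizov, Inhomogeneous $q$-Whittaker polynomials II: ring theorem and positive specializations, arXiv:2605.13432.
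\bibitem{Ha} T.~E.~Harris, A lower bound for the critical probability in a certain percolation process, \emph{Proc. Cambridge Philos. Soc.} 56 (1960).
\bibitem{Ko} S.~Korotkikh, Representation theoretic interpretation and interpolation properties of inhomogeneous spin $q$-Whittaker polynomials, arXiv:2204.06166.
\bibitem{Mar} E.~Marberg, Positive specializations of $K$-theoretic Schur $P$- and $Q$-functions, arXiv:2512.23944.
\bibitem{Mat} K.~Matveev, Macdonald-positive specializations of the algebra of symmetric functions: proof of the Kerov conjecture, \emph{Ann. of Math.} 189 (2019).
\bibitem{MPST} X.~Mu, L.~Pomatto, P.~Strack and O.~Tamuz, Monotone additive statistics, \emph{Econometrica} 92 (2024).
\bibitem{Th} E.~Thoma, Die unzerlegbaren, positiv-definiten Klassenfunktionen der abz\"ahlbar unendlichen, symmetrischen Gruppe, \emph{Math. Z.} 85 (1964).
\bibitem{VK} A.~M.~Vershik and S.~V.~Kerov, Asymptotic theory of characters of the symmetric group, \emph{Funct. Anal. Appl.} 15 (1981).
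\bibitem{Ve} B.~Vet\H{o}, Asymptotic fluctuations of geometric $q$-TASEP, geometric $q$-PushTASEP and $q$-PushASEP, \emph{Stochastic Process. Appl.} 148 (2022).
\bibitem{Ye} D.~Yeliussizov, Positive specializations of symmetric Grothendieck polynomials, \emph{Adv. Math.} 363 (2020).
\end{thebibliography}
\end{document}
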